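\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\hg}{\mathfrak{h}} \nc{\pg}{\mathfrak{p}}
\nc{\qg}{\mathfrak{q}} \nc{\lgo}{\mathfrak{l}} \nc{\fg}{\mathfrak{f}} \nc{\ngo}{\mathfrak{n}}
\nc{\vg}{\mathfrak{v}} \nc{\sug}{\mathfrak{su}} \nc{\sog}{\mathfrak{so}} \nc{\spg}{\mathfrak{sp}}
\nc{\lca}{\mathcal{L}} \nc{\hca}{\mathcal{H}}
\nc{\SU}{\mathrm{SU}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\HH}{\mathbb{H}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle}
\nc{\unm}{\tfrac{1}{2}} \nc{\vp}{\varphi} \nc{\eps}{\varepsilon}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}} \nc{\tr}{\operatorname{tr}}
\nc{\End}{\operatorname{End}} \nc{\Aut}{\operatorname{Aut}} \nc{\sym}{\operatorname{sym}}
\nc{\ricci}{\operatorname{Rc}} \nc{\kil}{\operatorname{B}} \nc{\cas}{\operatorname{C}}
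\nc{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Aligned spaces with many factors]{Einstein metrics on aligned homogeneous spaces with many factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $s_0$ such that $H^s/\Delta K$ admits an invariant Einstein metric for every compact semisimple Lie group $H$, every closed subgroup $K$ and every $s\geq s_0$.  We also show that any aligned homogeneous space with semisimple isotropy and large third Betti number is Einstein, except possibly when the isotropy group acts irreducibly on almost the whole defining representation of a non-repeated classical factor.  Examples with any number of factors show that such an exception is needed.  The metrics are obtained from left-invariant ones by a fixed point argument whose estimates do not depend on the dimension.
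\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A central problem on compact homogeneous spaces $M=G/K$ is to decide which of them carry a $G$-invariant Einstein metric.  The variational existence theorems in \cite{WZ1, BWZ, B1, Grv} need information on the subalgebras lying between $\kg$ and $\ggo$, and a direct computation needs a description of the isotropy representation.  Both become hard to control when $G$ has many simple factors.  In this paper, we show that a large number of factors can itself produce Einstein metrics, with little or no knowledge of $K$.

Let $G=G_1\times\dots\times G_s$ be the decomposition in simple factors and assume that $\kg$ projects non-trivially to each $\ggo_i$.  Then $b_3(M)\leq s-1$, and Lauret and Will call $M$ {\it aligned} when equality holds (see \cite{H3, Rical}).  The basic examples are the spaces $H^s/\Delta K$, where $H$ is simple and $K\subset H$ is embedded diagonally.  Einstein metrics on aligned spaces have been studied in the following cases:
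\begin{enumerate}[(a)]
\item \cite{HHK, Es2, Rical} For $s=2$, existence is decided within families of diagonal metrics, which requires strong conditions on the Casimir operators of the spaces $G_i/K$.  Non-diagonal metrics on $H\times H/\Delta K$ are treated when $H/K$ is symmetric.

\item \cite{Sff} Further solutions are found on $H^s/\Delta K$, $s=2,3,4$, for certain symmetric spaces $H/K$.

\item \cite{CNN, WZ2} With $s$ arbitrary, there are Einstein metrics on the Ledger-Obata spaces $H^s/\Delta H$, and on the spaces $\SU(2)^s/T^r$, viewed as torus bundles.
\end{enumerate}
Our first result needs no assumption on $K$.

\begin{theorem}\label{main1}
There is an absolute constant $s_0$ with the following property.  For any compact connected semisimple Lie group $H\ne\{e\}$, any closed subgroup $K\subset H$ and any $s\geq s_0$, the space $M=H^s/\Delta K$ admits an $H^s$-invariant Einstein metric.  Moreover, it admits at least $s/s_0$ pairwise non-homothetic ones.
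\end{theorem}

The manifold $H^s/\Delta K$ is diffeomorphic to $H/K\times H^{s-1}$.  Thus every homogeneous space $H/K$, including those without invariant Einstein metrics found in \cite{WZ1, B2}, becomes a homogeneous Einstein manifold after taking the product with a fixed number of copies of $H$.

The theorem comes from a general existence result.  We always assume, with no loss of generality, that $G$ is simply connected.  A factor $G_i$ is called {\it classical} if $\ggo_i$ is one of
$$
\sug(n),\; n\geq 3, \qquad \sog(n),\; n\geq 7, \qquad \spg(n),\; n\geq 2,
$$
and {\it unitary} in the first case.  The group $K$ then acts on the defining representation $V=\CC^n,\RR^n,\HH^n$, where subspaces and dimensions are taken over the corresponding scalars.  Two factors $G_i$, $G_j$, $i\ne j$, are {\it twins} if there is an $\Ad(K)$-equivariant Lie algebra isomorphism $\ggo_i\rightarrow\ggo_j$.

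\begin{definition}\label{reg}
Given $0<\delta\leq\tfrac18$, a factor $G_i$ is {\it $\delta$-regular} if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $G_i$ has a twin.
\item $G_i$ is not unitary and has rank at most $1/\delta$.
\item $G_i$ is classical and $V$ is either $K$-irreducible or the direct sum of two $K$-invariant subspaces, both of dimension at least $\max\{2,\delta n\}$.
\end{enumerate}
\end{definition}

Let $\kappa(\kg)\in[0,1]$ be the largest eigenvalue of the Casimir operator of $\kg$ acting on $\ggo$, relative to minus the Killing form of $\ggo$.

\begin{theorem}\label{main2}
For each $\delta$ there exists $\kappa_\delta>0$ such that the following holds.  If $G$ is a compact connected semisimple Lie group, $K$ is a closed subgroup with $\kappa(\kg)\leq\kappa_\delta$ and all the factors of $G$ are $\delta$-regular, then $G/K$ admits a $G$-invariant Einstein metric.
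\end{theorem}

The constant depends neither on the number of factors nor on their ranks.  On an aligned space, the bound on $\kappa(\kg)$ is implied by a topological condition.

\begin{theorem}\label{main3}
For each $\delta$ there exists $b_\delta$ such that any aligned space $M=G/K$ with $K$ connected and semisimple and $b_3(M)\geq b_\delta$ admits a $G$-invariant Einstein metric, except possibly if for some classical factor without twins, $V$ has a $K$-irreducible subspace of codimension $k$ with $0<k<\max\{2,\delta n\}$.
\end{theorem}

In particular, among aligned spaces as above whose factors have bounded rank, all but finitely many are Einstein once we set aside those having a factor $\SU(n)$ without twins in which $K$ acts irreducibly on a hyperplane.  This remaining case contains a true obstruction, which no number of factors removes.

\begin{theorem}\label{main4}
Let $M=G/K$ be aligned, where $G=\SU(n)\times G'$, $n\geq 3$, $G'\ne\{e\}$, and let $\pi_1,\pi'$ be the two projections.  Assume that $K$ is connected and semisimple, $\pi_1(K)\subset\SU(n-1)$, the real $K$-representation $\CC^{n-1}$ is irreducible and occurs only once in $\ggo$, and $K$ fixes no nonzero vector of $\ggo'$.  Then $M$ admits a $G$-invariant Einstein metric if and only if $G'/\pi'(K)$ admits a $G'$-invariant one and $\pi_1|_K=\lambda\circ\pi'|_K$ for some homomorphism $\lambda:G'\rightarrow\SU(n-1)$.
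\end{theorem}

After estimating $\kappa(\kg)$ for aligned spaces in \S\ref{alig-sec}, we show in \S\ref{ric-sec} that the Einstein equation on $G/K$ is a small perturbation of the equation for left-invariant metrics on $G$.  The point is to measure everything in operator norm, which makes the constants independent of the dimension.  One then needs left-invariant Einstein metrics that are nondegenerate in a uniform way.  The Killing metric does not serve in general: by the results in \cite{Myb, DG}, it is degenerate on $\SU(n)$ and almost degenerate on the other classical groups of large rank.  In \S\ref{mod-sec}, we replace it by the standard Ledger-Obata metrics on $H^2$ and $H^3$ and by certain D'Atri-Ziller metrics \cite{DZ}.  These metrics are well known; what we prove is their uniform nondegeneracy.  The four theorems are proved in \S\ref{E-sec}.  The argument for Theorem \ref{main4} is in the spirit of the non-existence proofs in \cite{WZ1, B2}.  We refer to \cite{Fng} for estimates uniform in the dimension on one specific family of homogeneous spaces.

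We have not computed $s_0$, and the method gives no information for small values such as $s=2$.  The exceptional spaces in Theorem \ref{main3} are only partly decided by Theorem \ref{main4}.

\section{Aligned homogeneous spaces}\label{alig-sec}

\subsection{Definition}
Let $M=G/K$ with $G$ compact, connected and semisimple, and let $\ggo=\ggo_1\oplus\dots\oplus\ggo_s$ be the decomposition in simple ideals, with projections $\pi_i$.  We write $\kil_\hg$ for the Killing form of a Lie algebra $\hg$ and set $Q:=-\kil_\ggo$.  By \cite{H3} (see \cite[\S 2.1]{Rical}), a space with $\kg\ne 0$ is aligned if and only if there are positive constants $c_1,\dots,c_s$ such that
\begin{equation}\label{al}
Q(\pi_iZ,\pi_iZ)=\tfrac{1}{c_i}Q(Z,Z), \qquad\forall Z\in\kg, \quad i=1,\dots,s.
\end{equation}
In that case, $\sum\tfrac{1}{c_i}=1$ and each $\pi_i$ is injective on $\kg$.  For a simple ideal $\kg_l$ of $\kg$, the {\it Killing constants} $0<a_{il}\leq 1$ are defined by $\kil_{\pi_i(\kg_l)}=a_{il}\kil_{\ggo_i}|_{\pi_i(\kg_l)}$.  If $\kil_{\kg_l}=\lambda_l\kil_\ggo|_{\kg_l}$, then \eqref{al} gives
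\begin{equation}\label{lam}
a_{il}=\lambda_lc_i, \qquad \lambda_l=\Big(\sum_i\tfrac{1}{a_{il}}\Big)^{-1}\leq\tfrac{1}{s}.
\end{equation}

\subsection{The Casimir operator}
Given a subspace $\vg\subset\ggo$ with $Q$-orthonormal basis $\{ Z^\alpha\}$, we define
$$
\cas_\vg:=-\sum_\alpha(\ad{Z^\alpha})^2:\ggo\rightarrow\ggo, \qquad \kappa(\vg):=\|\cas_\vg\|.
$$
Throughout the paper, $\|\cdot\|$ is the operator norm.  Note that $0\leq\cas_\vg\leq\cas_\ggo=I$ and that $\cas_\vg$ preserves each $\ggo_i$.  On an aligned space, \eqref{al} implies
\begin{equation}\label{kci}
\cas_\kg|_{\ggo_i}=\tfrac{1}{c_i}\cas_{\pi_i(\kg)}|_{\ggo_i}\leq\tfrac{1}{c_i}I.
\end{equation}
In the same way, $\kappa(\Delta\kg)\leq\tfrac1s$ on $H^s/\Delta K$, for any semisimple $H$ and any $K$.  In general, some $c_i$ may stay bounded as $s$ grows, and the next lemma deals with such factors.

\begin{lemma}\label{caslem}
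Let $\hg$ be $\sug(n)$, $\sog(n)$ or $\spg(n)$, $n\geq 7$, and let $\kg\subset\hg$ be a semisimple subalgebra whose Killing constants $a_l$ are all at most $a$.  Then $\kappa(\kg)\leq 4\max\{a,\tfrac{2}{n-2}\}$.
\end{lemma}

\begin{proof}
In the complex defining representation we have $Q(X,Y)=-\tfrac1\tau\tr{XY}$, where $\tfrac1\tau=2n,\,n-2,\,2n+2$, respectively.  Let $W$ be a non-trivial $\kg$-irreducible summand of it, on which $-\sum(Z^\alpha)^2=\gamma I$.  If the basis $\{Z^\alpha\}$ is adapted to the simple ideals, then $-\tr_W{Z^\alpha Z^\beta}=\tau_\alpha\delta_{\alpha\beta}$ with $0\leq\tau_\alpha\leq\tau$.  The number $d$ of nonzero $\tau_\alpha$'s is the dimension of the image of $\kg$ in $\End(W)$.

The self-adjoint map $\Theta(X):=-\sum Z^\alpha XZ^\alpha$ of $\End(W)$ satisfies $\tr{\Theta^2}=\sum\tau_\alpha^2\leq d\tau^2$.  Since $-\sum[Z^\alpha,[Z^\alpha,X]]=2\gamma X-2\Theta(X)$, it acts on the image of $\kg_l$ as $\gamma-\unm a_l$.  Thus $\gamma\geq a$ implies $d\gamma^2/4\leq d\tau^2$, and so in any case $\gamma\leq\max\{a,2\tau\}$.  The lemma now follows from the inequality $|[Z,X]|^2\leq 2|ZX|^2+2|XZ|^2$ for the Hilbert-Schmidt norm.
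\end{proof}

\begin{proposition}\label{kappa}
For each $\eps>0$ there exists $s(\eps)$ such that $\kappa(\kg)\leq\eps$ on any aligned space with $\kg$ semisimple and $s\geq s(\eps)$.
\end{proposition}

\begin{proof}
Fix $r\geq 8$ such that $\tfrac{8}{r-2}\leq\eps$.  If $\ggo_i$ has rank larger than $r$, then it is classical, and \eqref{lam}, \eqref{kci} and Lemma \ref{caslem} give $\|\cas_\kg|_{\ggo_i}\|\leq\max\{\tfrac4s,\eps\}$.  The simple Lie algebras of rank at most $r$ contain only finitely many conjugacy classes of simple subalgebras, so their Killing constants have a lower bound $a(r)>0$.  For these factors, $\tfrac{1}{c_i}=\tfrac{\lambda_l}{a_{il}}\leq\tfrac{1}{sa(r)}$, and \eqref{kci} applies.
\end{proof}

\section{Ricci curvature}\label{ric-sec}

In this section, $K$ is any closed subgroup of a compact connected semisimple Lie group $G$.  According to \cite[7.38]{Bss}, for a reductive decomposition $\ggo=\kg\oplus\pg$ and a $g$-orthonormal basis $\{X_i\}$ of $\pg$, the Ricci tensor of a $G$-invariant metric $g$ is given by
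\begin{equation}\label{Rc}
4\ricci(g)(X,X)=\sum_{i,j}g([X_i,X_j]_\pg,X)^2-2\sum_i g([X,X_i]_\pg,[X,X_i]_\pg)+2Q(X,X).
\end{equation}

\subsection{Left-invariant metrics}
We fix an inner product $g_0=\ip=Q(A_0\cdot,\cdot)$ on $\ggo$ such that $\Lambda^{-1}I\leq A_0\leq\Lambda I$.  In this section, adjoints and norms refer to $g_0$, and $C$ stands for constants depending only on $\Lambda$.  Define $\mu,\nu:\ggo\otimes\ggo\rightarrow\ggo$ by
$$
\mu(X\otimes Y):=[X,Y], \qquad \nu(X\otimes Y):=(\ad{Y})^*X=A_0^{-1}[A_0X,Y],
$$
and for $x,y\in\End(\ggo)$, set
$$
S(x,y):=\mu(x\otimes y)\mu^*, \qquad T(x,y):=\nu(x\otimes y)\nu^*.
$$
Relative to $Q$, the restriction of the bracket to $\vg\otimes\ggo$, composed with its transpose, is $\cas_\vg$.  Its norm is therefore $\kappa(\vg)^{1/2}$.  Taking $\vg=\ggo$ we obtain
\begin{equation}\label{ST}
\|\mu\|,\|\nu\|\leq C, \qquad \|S(x,y)\|,\|T(x,y)\|\leq C\|x\|\|y\|.
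\end{equation}

Let $\sym(\ggo)$ be the space of self-adjoint operators.  By \eqref{Rc}, the left-invariant metric $g=\la a\cdot,\cdot\ra$, $a=I+x$, satisfies $4\ricci(g)-g=\la E(x)\cdot,\cdot\ra$, where
$$
E(x):=aS(a^{-1},a^{-1})a-2T(a,a^{-1})+2A_0^{-1}-a.
$$
Assume from now on that $4\ricci(g_0)=g_0$, i.e., $E(0)=0$.  The derivative of $E$ at $0$ is
\begin{equation}\label{L}
\lca x=xN+Nx-x-2S(x,I)-2T(x,I)+2T(I,x), \qquad N:=S(I,I).
\end{equation}
For an orthonormal basis $\{Y_j\}$ of $\ggo$ we have
\begin{equation}\label{STI}
\begin{array}{c}
S(x,I)=\sum(\ad{Y_j})x(\ad{Y_j})^*, \qquad T(x,I)=\sum(\ad{Y_j})^*x\ad{Y_j}, \\[1mm]
\la T(I,x)X,Y\ra=\tr{(\ad{X})x(\ad{Y})^*}.
\end{array}
\end{equation}
Hence $\lca$ is self-adjoint for the inner product $\tr{xy}$, and $E(0)=0$ can be written as
\begin{equation}\label{N}
\la(N-I)X,Y\ra=\tr{(\ad{X}+(\ad{X})^*)(\ad{Y}+(\ad{Y})^*)}.
\end{equation}
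In particular, $N\geq I$.

\begin{definition}\label{model}
Let $\Gamma\subset\Aut(\ggo)$ be a subgroup.  A $\Gamma$-invariant inner product $g_0$ is a {\it $\Lambda$-model for $\Gamma$} if $4\ricci(g_0)=g_0$, $\Lambda^{-1}I\leq A_0\leq\Lambda I$ and $\|x\|\leq\Lambda\|\lca x\|$ for all $x$ in the space $\sym(\ggo)^\Gamma$ of self-adjoint operators commuting with $\Gamma$.
\end{definition}

A model for $\Gamma$ is also a model for any larger group preserving $g_0$.  A spectral gap for $\lca$ only bounds $\lca^{-1}$ in the Hilbert-Schmidt norm, but this is enough when there are few eigenvalues.

\begin{lemma}\label{gap}
Assume that $\lca$ has at most $d$ distinct eigenvalues on $\sym(\ggo)^\Gamma$, all of absolute value at least $\gamma>0$.  Then $g_0$ is a $\Lambda'$-model for $\Gamma$, where $\Lambda'$ depends only on $\Lambda$, $d$ and $\gamma$.
\end{lemma}

\begin{proof}
If the $\gamma_j$'s are the eigenvalues, then $\lca^{-1}=p(\lca)$ for the polynomial $p$ defined by $tp(t)=1-\prod(1-t/\gamma_j)$.  Its coefficients are bounded in terms of $d$ and $\gamma$, and $\|\lca x\|\leq C\|x\|$ by \eqref{ST}.
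\end{proof}

\begin{lemma}\label{prod}
Let $\ggo=\bigoplus\ggo^u$ be a decomposition in any number of $\Gamma$-invariant ideals.  If each $\ggo^u$ carries a $\Lambda$-model for $\Gamma|_{\ggo^u}$, then their product is a $3\Lambda$-model for $\Gamma$.
\end{lemma}

\begin{proof}
Write $y\in\sym(\ggo)^\Gamma$ as $y'+y''$, where $y'$ is its block diagonal part, so $\|y'\|\leq\|y\|$ and $\|y''\|\leq 2\|y\|$.  On block diagonal operators, $\lca$ acts block by block, and so $\|\lca^{-1}y'\|\leq\Lambda\|y\|$.  On operators with zero diagonal blocks, the three maps in \eqref{STI} vanish and $\lca x=xN+Nx-x$.  Since $N\geq I$, the operator
$$
\lca^{-1}y''=\int_0^\infty e^{-t(N-I/2)}\,y''\,e^{-t(N-I/2)}\,dt
$$
has norm at most $\|y''\|$, concluding the proof.
\end{proof}

\subsection{Passing to the quotient}

\begin{proposition}\label{quot}
For each $\Lambda$ there are $\eps_0,C>0$ with the following property.  Let $g_0$ be a $\Lambda$-model for a group $\Gamma$ which contains $\Ad(K)$ and preserves $\kg$, and let $\pg$ be the $g_0$-orthogonal complement of $\kg$.  If
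$$
\eps:=\max\{\kappa(\kg),\kappa(A_0\kg)\}\leq\eps_0,
$$
then there is a $G$-invariant metric $g=\la(I_\pg+x)\cdot,\cdot\ra$ on $G/K$ with $4\ricci(g)=g$ and $\|x\|\leq C\eps$.
\end{proposition}

\begin{proof}
Let $P$ and $\Pi$ be the orthogonal projections onto $\pg$ and $\kg$.  By the observation preceding \eqref{ST}, the four maps obtained by composing $\mu$ or $\nu$ with $\Pi\otimes I$ or $I\otimes\Pi$ have norm at most $C\sqrt{\eps}$; the subspace $A_0\kg$ enters through $\nu(\Pi\otimes I)$.  An operator with $PxP=0$ equals $\Pi x+Px\Pi$, so
\begin{equation}\label{small}
\|S(x,y)\|,\|T(x,y)\|\leq
\left\{\begin{array}{ll}
C\sqrt{\eps}\,\|x\|\|y\| & \mbox{if $PxP=0$ or $PyP=0$},\\[1mm]
C\eps\,\|x\|\|y\| & \mbox{if $x=\Pi$ or $y=\Pi$}.
\end{array}\right.
\end{equation}

We identify $\sym(\pg)^\Gamma$ with $\{x\in\sym(\ggo)^\Gamma:x=PxP\}$.  For such an $x$ with $\|x\|\leq\unm$, let $a:=P+x$ and let $b$ be the inverse of $a$ on $\pg$, extended by zero.  By \eqref{Rc}, the metric $\la a\cdot,\cdot\ra$ on $G/K$ satisfies $4\ricci(g)=g$ if and only if
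$$
E_K(x):=P\big(aS(b,b)a-2T(a,b)+2A_0^{-1}-a\big)P\in\sym(\pg)^\Gamma
$$
vanishes.  The second derivative of $E_K$ is bounded by $C$, by \eqref{ST}.  Since $I+x=a+\Pi$ has inverse $b+\Pi$, the difference $E_K(x)-PE(x)P$ is a sum of six terms, in each of which $\Pi$ is an argument of $S$ or $T$.  If $\lca_K$ is the derivative of $E_K$ at $0$, then \eqref{small} gives
\begin{equation}\label{err}
\|E_K(0)\|\leq C\eps, \qquad \|\lca_Kx-P(\lca x)P\|\leq C\eps\|x\|.
\end{equation}

We now invert $\lca_K$.  For $Z\in\kg$, $\ad{Z}$ is skew-adjoint, so $NZ=Z$ by \eqref{N} and $N$ commutes with $P$.  If $PwP=0$, then $P(wN+Nw-w)P=0$, and \eqref{L} and \eqref{small} give
$$
\|P(\lca w)P\|\leq C\sqrt{\eps}\,\|w\|.
$$
Given $y\in\sym(\pg)^\Gamma$, set $Jy:=P(\lca^{-1}y)P$.  Applying the last inequality to $w=\lca^{-1}y-Jy$ and using \eqref{err}, we get $\|\lca_KJy-y\|\leq C\sqrt{\eps}\,\|y\|$.  For small $\eps_0$, it follows that $\lca_K$ is invertible and $\|\lca_K^{-1}y\|\leq 2\Lambda\|y\|$.

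The map $x\mapsto x-\lca_K^{-1}E_K(x)$ is therefore $\unm$-Lipschitz on a ball around $0$ whose radius depends only on $\Lambda$, and it moves $0$ by at most $C\eps$.  For small $\eps_0$, it has a fixed point with $\|x\|\leq 2C\eps$, as was to be shown.
\end{proof}

\section{Uniformly nondegenerate left-invariant metrics}\label{mod-sec}

In this section, $\hg$ is a compact simple Lie algebra and transposes are taken with respect to $Q$.  For symmetric operators $X,Y$ we set $X\# Y:=\mu(X\otimes Y)\mu^t$.  The form $\tr{(X\# Y)Z}$ is totally symmetric.  By \eqref{Rc}, a left-invariant metric $g=Q(A\cdot,\cdot)$ has $4\ricci(g)=Q(R(A)\cdot,\cdot)$, where
\begin{equation}\label{RA}
R(A):=A(A^{-1}\# A^{-1})A-2A\# A^{-1}+2I.
\end{equation}
Note that $\lca x=A_0^{-1}dR_{A_0}(A_0x)-x$.

\subsection{The Killing metric}
Consider the operator $\Phi X:=X\# I$ on the symmetric operators of $\hg$.  Then $2I-2\Phi$ is the Casimir operator of the representation $S^2\hg$, and the spectrum of $\Phi$ was determined by Meyberg \cite{Myb} (see \cite[Appendix]{DG}, where $\Omega=2\Phi$).  One has $\Phi I=I$, and for classical $\hg$, the eigenvalues on traceless operators are among the following:
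\begin{equation}\label{spec}
\begin{array}{c|c|c}
\hg & \vp_0 & \mbox{other eigenvalues} \\[1mm] \hline \rule{0pt}{13pt}
\sug(n) & \tfrac12 & \tfrac1n,\; -\tfrac1n \\[1.5mm]
\sog(n) & \tfrac{n-4}{2(n-2)} & \tfrac{2}{n-2},\; -\tfrac{1}{n-2} \\[1.5mm]
\spg(n) & \tfrac{n+2}{2(n+1)} & \tfrac{1}{2(n+1)},\; -\tfrac{1}{n+1}
\end{array}
\end{equation}
Here $\vp_0$ is attained on a summand equivalent to the space of traceless self-adjoint endomorphisms of $V$, and the last column accounts for the remaining summands.  If $\hg$ is $\sug(2)$ or exceptional, there are at most two eigenvalues besides $1$, and they are rational and different from $\unm$.

\begin{lemma}\label{kill}
The metric $Q$ is a $\Lambda$-model in the following cases:
\begin{enumerate}[{\rm (i)}]
\item For any $\Gamma$, if $\hg$ is not unitary and has rank at most $r$, with $\Lambda$ depending only on $r$.
\item For $\Gamma=\Ad(K)$, if $\hg$ is classical and $V$ is $K$-irreducible, with $\Lambda$ absolute.
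\end{enumerate}
\end{lemma}

\begin{proof}
Here $\lca=I-2\Phi$.  Part (i) concerns finitely many invertible operators.  In part (ii), the $\vp_0$-summand has no nonzero $K$-invariant element by Schur's lemma, and all the other eigenvalues satisfy $|1-2\vp|\geq\tfrac15$.  Lemma \ref{gap} applies.
\end{proof}

\subsection{Twin factors}
For $m=2,3$, let $\hg^m=\hg\otimes\RR^m$ and let $J$ be the orthogonal projection of $\RR^m$ onto $\RR(1,\dots,1)$.  The symmetric operators commuting with the permutation group $S_m$ are
$$
(X_0,X_1):=X_0\otimes J+X_1\otimes(I-J),
$$
with $X_0,X_1$ symmetric on $\hg$.  The product $\#$ on $\hg^m$ is taken entry by entry in $m\times m$ block matrices, which gives
\begin{equation}\label{hash}
\begin{array}{l}
m(X\# Y)_0=X_0\# Y_0+(m-1)X_1\# Y_1, \\[1mm]
m(X\# Y)_1=X_0\# Y_1+X_1\# Y_0+(m-2)X_1\# Y_1.
\end{array}
\end{equation}
The following are the standard metrics of the Ledger-Obata spaces $H^{m+1}/\Delta H=H^m$.

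\begin{lemma}\label{twin}
There is an absolute constant $\Lambda$ such that, for any $\hg$, the operators
$$
A_0=(\tfrac59I,\tfrac53I) \quad (m=2), \qquad A_0=(\tfrac38I,\tfrac32I) \quad (m=3),
$$
define $\Lambda$-models for $S_m$ on $\hg^m$.
\end{lemma}

\begin{proof}
Let $A_0=(y_0I,y_1I)$ and $r:=y_0/y_1$.  By \eqref{RA} and \eqref{hash}, $R(A_0)=A_0$ means
$$
my_0=1+(m-1)r^2, \qquad my_1=m+2-2r,
$$
which holds in both cases, with $r=\tfrac{1}{m+1}$.  Let $x=(x_0,x_1)$, where $\Phi x_i=\vp x_i$.  Differentiating \eqref{RA} in the direction $A_0x$, we obtain
\begin{align*}
my_0(\lca x)_0&=(my_0-2\vp)x_0-2(m-1)r^2\vp\, x_1, \\
my_1(\lca x)_1&=-2r\vp\, x_0+\Big(2(\tfrac2r+m-2)-my_1-2(\tfrac2r+m-2-r)\vp\Big)x_1.
\end{align*}
For $m=2$ and $m=3$, the matrices of $\lca$ are respectively
$$
\tfrac15\left[\begin{matrix} 5-9\vp&-\vp\\ -\vp&13-17\vp\end{matrix}\right], \qquad
\tfrac19\left[\begin{matrix} 9-16\vp&-2\vp\\ -\vp&27-35\vp\end{matrix}\right],
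$$
with determinants $\tfrac{1}{25}(152\vp^2-202\vp+65)$ and $\tfrac19(62\vp^2-83\vp+27)$.  The discriminants $1284$ and $193$ are not squares, so there are no rational roots.  By \eqref{spec}, the eigenvalues of $\Phi$ for all simple $\hg$, together with their accumulation points $0$ and $\unm$, form a compact set of rational numbers.  Both determinants are bounded away from zero on this set, and hence so are the eigenvalues of $\lca$.  There are at most eight of them for each $\hg$, so Lemma \ref{gap} applies.
\end{proof}

\subsection{Two blocks}
Assume that $\hg$ is classical and let $V=V_1\oplus V_2$ be an orthogonal decomposition, $n_j:=\dim{V_j}$.  It defines a symmetric pair
$$
\hg=\lgo\oplus\qg, \qquad \lgo=\lgo_0\oplus\lgo_1\oplus\lgo_2,
$$
where $\lgo_j$ is $\sug(n_j)$, $\sog(n_j)$ or $\spg(n_j)$ for $j=1,2$.  The center $\lgo_0$ is a line in the unitary case, and otherwise it is omitted.  Let $\Gamma_0$ be the group of conjugations by $zI_{V_1}\oplus I_{V_2}$, where $z\in S^1$ in the unitary case and $z=\pm 1$ otherwise.  It fixes $\lgo$ pointwise.

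\begin{lemma}\label{blocks}
For each $\delta>0$ there are $n_\delta$ and $\Lambda$ such that the following holds.  If $n_1,n_2\geq\max\{2,\delta n\}$ and either $\hg$ is unitary or $n\geq n_\delta$, then $\hg$ has a $\Lambda$-model for $\Gamma_0$ such that $A_0$ is scalar on each of $\lgo_0,\lgo_1,\lgo_2,\qg$.
\end{lemma}

\begin{proof}
For such a metric, the eigenspaces of $\lca$ are $(\lgo_1\oplus\lgo_2)$-invariant.  The number of irreducible summands of $S^2\hg$ is bounded independently of $n$, since this representation consists of tensors of degree four in $V_1$, $V_2$ and their duals.  By Lemma \ref{gap}, we only need bounds for $A_0^{\pm 1}$ and a spectral gap.  By compactness of $[\delta,1-\delta]$, it is enough to obtain them in two situations:
\begin{enumerate}[a)]
\item for a fixed unitary $\hg$ and fixed $n_1,n_2\geq 2$;
\item uniformly along the tail of a sequence with $n\to\infty$ and $n_1/n\to t\in(0,1)$.
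\end{enumerate}
We treat them together, writing $\approx$ for equality in a) and for equality up to $o(1)$ in b).

\smallskip\noindent{\it Step 1: the metric} (cf.\ \cite{DZ}).
Let $a_j$ be the Killing constant of $\lgo_j$, with $a_0=0$, and let $\cas_{\lgo_j}|_\qg=k_jI_\qg$.  In the unitary case,
$$
a_j=\tfrac{n_j}{n}, \qquad k_j=\tfrac{n_j^2-1}{2nn_j} \quad (j=1,2), \qquad k_0=\tfrac{1}{2n_1n_2}.
$$
In the other two cases we set $k_0:=0$, and $(a_j,k_j)$ is $(\tfrac{n_j-2}{n-2},\tfrac{n_j-1}{2(n-2)})$ or $(\tfrac{n_j+1}{n+1},\tfrac{2n_j+1}{4(n+1)})$.  Thus the limit values in b) are always $a_1=t$, $a_2=1-t$, $k_j=a_j/2$.

For $A=\sum y_jI_{\lgo_j}+I_\qg$, the equation $R(A)=\rho A$ reads
\begin{equation}\label{DZ}
\tfrac{a_j}{y_j}+(1-a_j)y_j=\rho \quad\mbox{for all $j$}, \qquad 2-2\sum_j k_jy_j=\rho,
\end{equation}
and we will take $A_0=\rho A$.  In a), and also for the limit values in b), the first equations are solved by
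$$
y_1=a_1\eta, \qquad y_2=a_2\eta, \qquad y_0=\rho=\tfrac1\eta+a_1a_2\eta.
$$
With $e:=1+2k_0$, the last equation becomes $(1-ea_1a_2)\eta^2-2\eta+e=0$.  Its discriminant is $4w^2$, where $w>0$ is given by
$$
w^2=\tfrac{(n_1^2-1)(n_2^2-1)}{n_1n_2n^2} \quad\mbox{in a)}, \qquad w^2=t(1-t) \quad\mbox{in the limit}.
$$
We choose the simple root $\eta=\tfrac{e}{1+w}<e$.  Since $a_1e$ equals $(n_1+\tfrac{1}{n_2})/n$ or $t$, we have $y_1<1$, and in the same way $y_2<1$.  Set $\theta:=a_1a_2\eta^2<1$.  For $j=1,2$, the derivative of $\tfrac{a_j}{y_j}+(1-a_j)y_j$ is $-a_j(1-\theta)/y_j^2\ne 0$, so our solution of \eqref{DZ} is nondegenerate.  In b), the implicit function theorem gives solutions for large $n$ which converge to it.

\smallskip\noindent{\it Step 2: the linearization.}
A symmetric operator $D$ commuting with $\Gamma_0$ has the form $D_\lgo+D_\qg$, where $D_\lgo$ has blocks $D_{ij}:\lgo_j\rightarrow\lgo_i$ and, in the unitary case, $D_\qg$ is complex linear.  The Casimir operators of $\lgo_1$ and $\lgo_2$ relative to $Q$ act on such operators and commute with $dR_A$.  We may thus assume that $D$ lies in a joint eigenspace, with eigenvalues $(\omega_1,\omega_2)$, and we set $\omega_0:=0$.  Then
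$$
D_\lgo\# I_{\lgo_j}=(a_j-\unm\omega_j)D_{jj}, \qquad D_\qg\# I_{\lgo_j}=(k_j-\unm\omega_j)D_\qg.
$$
Differentiating \eqref{RA} and using \eqref{DZ}, we find that the two components of $dR_A(D)-\rho D$ are
$$
\rho D_\lgo-\sum_j\tfrac{2a_j-\omega_j}{y_j}D_{jj}-2A(D_\qg\# I_\qg)A \qquad\mbox{and}\qquad \beta D_\qg-2D_\lgo\# I_\qg,
$$
where $\beta:=2-2\rho+\sum\omega_j(\tfrac{2}{y_j}-y_j)$.  Pairing them with $A^{-1}DA^{-1}$ shows that, for $x=A^{-1}D$, the number $\rho\tr{x\lca x}$ equals
\begin{equation}\label{H}
\hca(D):=\sum_j\tfrac{\rho y_j-2a_j+\omega_j}{y_j^3}|D_{jj}|^2+\sum_{i\ne j}\tfrac{\rho}{y_iy_j}|D_{ij}|^2+\beta|D_\qg|^2-4\tr{(D_\lgo\# I_\qg)D_\qg},
\end{equation}
where $|\cdot|$ is the Hilbert-Schmidt norm.  We must show that the eigenvalues of $\hca$ stay away from zero.  For $y_j=\rho=1$, the same formula gives the form $\hca_Q(D)=\tr{D(D-2\Phi D)}$ of the Killing metric.  If $(\omega_1,\omega_2)\ne(0,0)$, then $D$ is traceless, so \eqref{spec} gives $\hca_Q(D)\geq 0$ in a) and $\hca_Q(D)\geq -o(1)|D|^2$ in b).

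\smallskip\noindent{\it Step 3: the gap.}
The operators $D_\qg$ are tensors of degree two in each $V_j$, of type $V_j\otimes V_j^*$ in the unitary case.  On them, and on the $D_{ij}$ with $i\ne j$, we therefore have $\omega_l=0$ or $\omega_l\approx a_l$ for $l=1,2$.  Up to interchanging $V_1$ and $V_2$, there are four kinds of eigenspaces.

\smallskip
1) $(\omega_1,\omega_2)=(0,0)$.  Then $D$ is scalar on each summand.  In the orthonormal basis given by multiples of the $I_{\lgo_j}$'s and $I_\qg$, the matrix of $\hca$ has diagonal entries
$$
\alpha_0=\tfrac1\rho, \qquad \alpha_j\approx-\tfrac{a_j(1-\theta)}{y_j^3} \quad (j=1,2), \qquad 2-2\rho,
$$
and its only other entries are $-2\sqrt{k_j(1-a_j)}$, in the last row and column.  We use that $(1-a_j)y_j^2\approx a_j\theta$ for $j=1,2$, that $2k_1y_1+2k_2y_2=2-e\rho$ and that $\rho\eta\approx 1+\theta$.  The determinant divided by the product of the $\alpha_j$'s is
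$$
2-2\rho-\sum_j\tfrac{4k_j(1-a_j)}{\alpha_j}\approx 2-2e\rho+\tfrac{2\theta(2-e\rho)}{1-\theta}\approx\tfrac{2\rho(\eta-e)}{1-\theta},
$$
which is negative and stays away from zero.

\smallskip
2) $\omega_1\approx a_1$, $\omega_2=0$.  Only $D_{11}$, $D_{10}$, $D_{01}$ and $D_\qg$ occur.  By \eqref{DZ}, the coefficients of the first three in \eqref{H} are $\approx 1/y_1$ times those in $\hca_Q$, and $\beta\approx 2(1-y_1)+a_1y_1$.  Thus, as quadratic forms,
$$
\hca(D)\approx\hca_Q\big(y_1^{-1/2}D_\lgo+y_1^{1/2}D_\qg\big)+2(1-y_1)|D_\qg|^2.
$$

3) $\omega_1\approx a_1$, $\omega_2\approx a_2$.  Only $D_{12}$, $D_{21}$ and $D_\qg$ occur.  With $\sigma:=y_1y_2/\rho$,
$$
\hca(D)\approx\hca_Q\big(\sigma^{-1/2}D_\lgo+\sigma^{1/2}D_\qg\big)+(\beta-\sigma)|D_\qg|^2.
$$
Since $y_1,y_2<1$, we have $\rho>y_1$, so $\sigma<y_2$.  On the other hand,
$$
\beta\approx 2(1-y_1)+a_1y_1+a_2(\tfrac{2}{y_2}-y_2)\geq a_1+a_2\approx 1.
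$$

In both 2) and 3), we conclude that $\hca(D)\geq\gamma|D_\qg|^2$ for a fixed $\gamma>0$, up to an error $o(1)|D|^2$ in b).  Moreover, \eqref{H} gives $\hca(D)\geq\gamma'|D_\lgo|^2-4|D_\lgo||D_\qg|$ for a fixed $\gamma'>0$.  These two inequalities imply that $\hca$ is uniformly positive definite.

\smallskip
4) On any other eigenspace, $D=D_{11}$ is traceless.  Here $\omega_1=2a_1(1-\vp)$ for an eigenvalue $\vp\ne 1$ of the operator $\Phi$ of $\lgo_1$.  By \eqref{spec}, $\omega_1\geq a_1$, up to $o(1)$ in b).  With the same proviso, the coefficient of $|D_{11}|^2$ in \eqref{H} is at least $(\rho y_1-a_1)/y_1^3=(1-a_1)/y_1>0$, concluding the proof.
\end{proof}

\section{Einstein metrics}\label{E-sec}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{main2}]
Being equal or twins is an equivalence relation on the factors.  We split each class with at least two elements into pairs and triples.  This gives a decomposition $\ggo=\bigoplus\ggo^u$ in ideals with one, two or three simple factors, and we choose a model on each of them.

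On a pair or a triple, the equivariant isomorphisms identify $\ggo^u$ with $\hg^m$ in such a way that $\Ad(K)$ acts diagonally.  In particular, $\kg$ projects into the diagonal.  We take the model of Lemma \ref{twin}.  On a single factor, we take the Killing metric if $V$ is irreducible, or if the factor is not unitary and has rank at most $\max\{1/\delta,n_\delta\}$ (see Lemma \ref{kill}).  In all the remaining cases, Definition \ref{reg} provides a $K$-invariant orthogonal decomposition of $V$ to which Lemma \ref{blocks} applies.

Let $\Gamma$ be generated by $\Ad(K)$ and all the groups $S_m$ and $\Gamma_0$ involved, each one acting trivially on the other ideals.  It preserves $\kg$ and the chosen metrics.  By Lemma \ref{prod}, their product $g_0$ is a $\Lambda$-model for $\Gamma$, with $\Lambda$ depending only on $\delta$.

It remains to estimate $\kappa(A_0\kg)$.  For a tuple $Y=(Y^\alpha)$ of vectors of $\ggo$, consider
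$$
\|Y\|:=\max_{Q(X,X)=1}\Big(\sum_\alpha Q([Y^\alpha,X],[Y^\alpha,X])\Big)^{1/2}.
$$
This is an $\Ad(G)$-invariant norm, equal to the maximum of the norms of the components $Y^u$ in the ideals $\ggo^u$.  A $Q$-orthonormal basis $Z$ of $\kg$ has $\|Z\|^2=\kappa(\kg)$.  For the models of Lemmas \ref{kill} and \ref{twin}, $A_0Z^u$ is a multiple of $Z^u$.  For those of Lemma \ref{blocks}, $Z^u$ lies in $\lgo$, and
$$
A_0Z^u=\rho\big(y_1P_2+y_2P_1+(y_0-y_1-y_2)P_1P_2\big)Z^u,
$$
where $P_j$ is the average of $\Ad$ over the connected subgroup with Lie algebra $\lgo_j$ (the last term vanishes if $\lgo_0=0$).  Averages do not increase the norm, so $\|A_0Z\|\leq 5\Lambda\|Z\|$.  The Gram matrix of the basis $A_0Z$ of $A_0\kg$ is at least $\Lambda^{-2}I$, and therefore
$$
\kappa(A_0\kg)\leq\Lambda^2\|A_0Z\|^2\leq 25\Lambda^4\kappa(\kg).
$$
The theorem follows from Proposition \ref{quot}, with $\kappa_\delta=\eps_0/(25\Lambda^4)$.
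\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Every simple factor of $H^s$ has a twin and $\kappa(\Delta\kg)\leq\tfrac1s$, so existence follows from Theorem \ref{main2} with $\delta=\tfrac18$.

To count solutions, take any $0\leq j\leq s/3$ with $j\equiv s$ modulo $2$, and group the copies of $H$ into $j$ triples and $\unm(s-3j)$ pairs.  The above proof gives a metric $g_j$ with $4\ricci(g_j)=g_j$, defined by an operator $x$ with $\|x\|\leq C/s$, where $C$ is absolute.  We have
$$
\frac{\vol(M,g_j)^2}{\vol(M,Q)^2}=\frac{\det{A_0}\,\det(I_\pg+x)}{\det_Q(g_0|_{\Delta\kg})}.
$$
The logarithms of $\det(I_\pg+x)$ and $\det_Q(g_0|_{\Delta\kg})$ are bounded by an absolute constant times $\dim{H}$.  By Lemma \ref{twin},
$$
\frac{\log\det{A_0}}{\dim{H}}=\tfrac{s-3j}{2}\log\tfrac{25}{27}+j\log\tfrac{27}{32},
$$
which is a non-constant affine function of $j$, since $(\tfrac{27}{32})^2\ne(\tfrac{25}{27})^3$.  Thus $g_j$ and $g_{j'}$ have different volumes as soon as $|j-j'|$ exceeds an absolute constant.  As they have the same Einstein constant, they are not homothetic.  The theorem follows after enlarging $s_0$.
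\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Since $b_3(M)=s-1$, Proposition \ref{kappa} and Theorem \ref{main2} give an Einstein metric for large $b_3(M)$ if all the factors are $\delta$-regular.  Consider a factor which is not, and set $b:=\max\{2,\delta n\}$.  This factor has no twins, it is either unitary or classical of rank larger than $8$, and $V$ is reducible.

We claim that some irreducible summand of $V$ has dimension at least $b$.  Otherwise, adding summands one by one gives an invariant subspace of dimension exactly $2$ if $b=2$, or in $[b,2b)$ if $b>2$.  This makes the factor $\delta$-regular unless it is $\SU(3)$.  In that case all the summands would be lines, which is impossible because $\pi_i(\kg)$ is semisimple and nonzero.  The claim follows.  Such a summand has codimension smaller than $b$, again because the factor is not $\delta$-regular.
\end{proof}

\subsection{Non-existence}

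\begin{proof}[Proof of Theorem \ref{main4}]
Given $\lambda$ as in the statement, $G$ acts on $\SU(n)\times G'/\pi'(K)$ by
\begin{equation}\label{act}
(u,u')\cdot(v,p)=(uv\lambda(u')^{-1},u'p).
\end{equation}
The action is transitive with isotropy $K$, and it preserves the product of a bi-invariant metric with any $G'$-invariant metric.  The conditions are therefore sufficient.

Conversely, let $g$ be an invariant metric with $4\ricci(g)=\rho g$.  We view $g$ as an $\Ad(K)$-invariant semidefinite form on $\ggo$ with kernel $\kg$.  Set $m:=n-1$ and write
$$
\sug(n)=\RR\xi\oplus\qg\oplus\lgo, \qquad \lgo=\sug(m), \qquad \qg=\CC^m, \qquad \fg:=\lgo\oplus\ggo'\supset\kg,
$$
where $\xi$ commutes with $\lgo$ and $Q(\xi,\xi)=1$.  By the hypotheses and Schur's lemma, $\RR\xi$, $\qg$ and $\fg$ have no irreducible $K$-summands in common, so they are $g$-orthogonal.  We scale $g$ so that $g|_\qg=Q|_\qg$.  Let $z:=g(\xi,\xi)$ and let $\{E_\alpha\}$ be a $Q$-orthonormal basis of $\lgo$ which diagonalizes $g|_\lgo$, with eigenvalues $y_\alpha$.  As $M$ is aligned, $\kg\cap\sug(n)=0$.  Hence $z,y_\alpha>0$, and there is a reductive complement $\sug(n)\oplus\ngo$ such that $\ngo\subset\fg$ is $g$-orthogonal to $\lgo$.

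The Killing constant of $\lgo$ is $\tfrac mn$ and its dimension is $d=m^2-1$.  Let $y$ be the mean of the $y_\alpha$'s.  Formula \eqref{Rc}, applied to $\xi$ and summed over a basis of $\qg$, gives $\rho=z$ and $\rho=2-\tfrac{m-1}{m}y-\tfrac1m z$, respectively.  Thus
\begin{equation}\label{ob1}
n\rho=2m-(m-1)y.
\end{equation}
We now sum \eqref{Rc} over the $E_\alpha$'s.  Let $\{X_i\}$ be a $g$-orthonormal basis of $\ngo$, $c_{\alpha\beta\gamma}:=Q([E_\alpha,E_\beta],E_\gamma)$ and $d_{i\alpha\beta}:=Q([X_i,E_\alpha],E_\beta)=-d_{i\beta\alpha}$.  Since $\lgo$ is an ideal of $\fg$, we obtain
\begin{align*}
\rho\sum_\alpha y_\alpha=\;&2d+\tfrac1n\sum_\alpha(y_\alpha^2-2)
+\sum_{\alpha,\beta,\gamma}c_{\alpha\beta\gamma}^2\Big(\tfrac{y_\alpha^2}{y_\beta y_\gamma}-\tfrac{2y_\gamma}{y_\beta}\Big) \\
&+2\sum_{i,\alpha,\beta}d_{i\alpha\beta}^2\Big(\tfrac{y_\alpha^2}{y_\beta}-y_\beta\Big)
+\sum_{i,j,\alpha}g([X_i,X_j],E_\alpha)^2.
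\end{align*}
Schur's inequality $u^3+v^3+w^3+3uvw\geq uv(u+v)+uw(u+w)+vw(v+w)$ shows, after symmetrizing, that the sum involving the $c_{\alpha\beta\gamma}$'s is at least $-\sum c_{\alpha\beta\gamma}^2=-\tfrac mn d$.  The next sum is nonnegative because $\tfrac{u^2}{v}+\tfrac{v^2}{u}\geq u+v$.  Therefore
\begin{equation}\label{ob2}
n\rho y\geq m+y^2,
\end{equation}
and equality implies that all the $y_\alpha$'s are equal and $g([\ngo,\ngo],\lgo)=0$.  Substituting \eqref{ob1} in \eqref{ob2} gives $m(y-1)^2\leq 0$.  So equality holds and $y_\alpha=z=\rho=1$, that is, $g=Q$ on $\sug(n)$.

The $g$-orthogonal complement $\ngo\oplus\kg$ of $\lgo$ in $\fg$ is the graph of a linear map $\lambda:\ggo'\rightarrow\lgo$.  It is $\Ad(K)$-invariant and $g([\ngo,\ngo],\lgo)=0$, so it is a subalgebra and $\lambda$ is a homomorphism.  It integrates to $G'$, and $\pi_1=\lambda\circ\pi'$ on $K$ because the graph contains $\kg$.  Finally, for $U\in\sug(n)$ and $X\in\ggo'$,
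$$
g(U+X,U+X)=Q(U-\lambda X,U-\lambda X)+g(\lambda X+X,\lambda X+X).
$$
Thus \eqref{act} identifies $(M,g)$ with a Riemannian product, whose second factor $G'/\pi'(K)$ must be Einstein.
\end{proof}

\begin{example}\label{ex}
Consider
$$
M=\SU(3)\times G_2\times\dots\times G_s/\SU(2), \qquad s\geq 2,
$$
where $G_2,\dots,G_s$ are any simple groups of rank at least $2$, and $\SU(2)$ is mapped in the standard way into the first factor and by the principal homomorphism into the others.  This space is aligned because $K$ is simple.  The representation $\ggo'$ is a sum of irreducible summands of odd dimension at least $3$, so Theorem \ref{main4} applies.  Every homomorphism $G'\rightarrow\SU(2)$ is trivial, and hence $M$ has no $G$-invariant Einstein metric, although $b_3(M)=s-1$ is arbitrarily large.  On the other hand, if the ranks are bounded, $s$ is large and we add a twin of the first factor, then the resulting space is Einstein by Theorem \ref{main3}.
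\end{example}

\end{document}
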